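\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\St}{\tilde{\mathcal S}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathrm I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\simplex}{\bm{\Delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct contraction of a finitely presented $E_\infty$-prop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Medina-Mardones' theorem that his finitely presented cellular prop $\St$ is an $E_\infty$-prop. A single formula, valid in every biarity, replaces the induction on the number of outputs, and freeness of the symmetric group actions is read off from a word attached to each operation. The same proof applies to the strictly counital quotient of $\St$. We also derive the natural cellular $E_\infty$-coalgebra structure on the realization of a simplicial set, without case analysis on faces and degeneracies.
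\end{abstract}

\maketitle

\section{Introduction}

Medina-Mardones showed that a model of the $E_\infty$-operad can be extracted from a prop with finitely many generators and relations, first for chain complexes \cite{MM20} and then for CW-complexes \cite{MM21}. The cellular prop $\St$ is generated by a counit, a coproduct, a one-parameter family of products and a counit homotopy. The main theorem of \cite{MM21} says that $\St$ is an $E_\infty$-prop, and a second theorem makes its operad coact naturally on the realization of every simplicial set. This note reproves both.

The only earlier proof of the main theorem that we know is that of \cite[\S3]{MM21}, which follows its algebraic counterpart in \cite{MM20}. It constructs maps in both directions between $\St(n,m)$ and $\St(n,m+1)$, uses three homotopies to show that they are homotopy inverse, and descends by induction to $m=0$. Freeness of the symmetric group actions is stated there without further argument.

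We never compare different biarities. The product lets one slide from any operation to any other, so we slide all of $\St(n,m)$ to one fixed operation, as one contracts a convex set. This needs one formula and the evaluation of its two endpoints. For freeness we ignore the topology: every operation with one input then orders its outputs, and no nontrivial permutation fixes an ordering. Neither step uses a normal form for the elements of $\St$.

Several ingredients come from earlier work. The props and the four maps on the interval are those of \cite{MM21}. Splitting off a strand at the first input and joining it to \emph{one} output is the homotopy used in \cite{MM20,MM21}; our observation is that joining a fixed operation to \emph{all} outputs makes the rest of that argument unnecessary. Homotopies built from a coproduct and a join also appear, for maps into the chains of $EG$, in \cite{BMM21,BM23}. The prop of words is the opposite of the prop of noncommutative sets \cite[\S3]{Pir02}. The description of simplices by monotone maps, and the resulting action of reparametrizations of the interval on realizations, are explained by Drinfeld \cite{Dri}, who refers to Gabriel--Zisman, Besser and Grayson.

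The note is organized as follows. The second section fixes conventions. The third recalls $\St$ and contains the whole proof of the main theorem. The fourth constructs the coalgebra structure on realizations. The fifth treats the counital quotient $\Sc$. The comparison with arc surfaces in \cite[\S5]{MM21} is a separate matter, which we do not reprove.

\section{Preliminaries}

Spaces and their products are compactly generated, and $\I=[0,1]$ has its usual three cells.

\subsection{Props and the $E_\infty$ condition}

A \textbf{prop} $\Pc$ is a strict symmetric monoidal category whose objects are the natural numbers, with addition as monoidal product. Its morphism objects $\Pc(n,m)$ are spaces, or sets when we say so. We write $gf$ for $f$ followed by $g$, $\ot$ for the monoidal product, and $\id_n$ for the identity of $n$, with $\id=\id_1$.

The spaces $\Pc(1,m)$ form an operad $U(\Pc)$. We call $\Pc$ an \textbf{$E_\infty$-prop} if $\Pc(1,0)$ is a point and each $\Pc(1,m)$ is contractible with free $\Sigma_m$-action. For CW-complexes it does not matter whether contractions are required to be cellular, by cellular approximation.

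A \textbf{$\Pc$-bialgebra} is a space $X$ with maps $\Pc(n,m)\times X^n\to X^m$ that respect both compositions, identities and permutations. A \textbf{$U(\Pc)$-coalgebra} is defined likewise, using only $n=1$ and operadic composition. Such a structure is \textbf{cellular} if all these maps are.

\subsection{Presentations}

The prop \textbf{presented} by generating cells and equations is the quotient of the free prop on the cells by the congruence that the equations generate \cite[\S2.2]{MM21}. We count attaching maps among the equations. Thus every element is a composite of generators, identities and permutations. Values for the generators that satisfy the equations extend uniquely to a morphism of props in sets, and this morphism is continuous if the values are continuous on each generating cell.

Our generating cells are points and intervals. The cells of the presented prop are parametrized by the interval coordinates in a composite. So a point of the $k$-skeleton is a composite in which at most $k$ generators are interior points of intervals. This is used only in Section~\ref{s:simplicial}.

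\section{The prop $\St$}

Here we recall the presentation of $\St$ and prove the main theorem.

\begin{definition}[{\cite[\S3]{MM21}}]
The prop $\St$ has generating $0$-cells and $1$-cells
\[
\e\in\St(1,0),\qquad \Delta\in\St(1,2),\qquad
\mu_s\in\St(2,1),\qquad h_s\in\St(1,1)\qquad (s\in\I),
\]
attaching maps
\begin{equation}\label{attach}
\mu_0=\id\ot\e,\qquad \mu_1=\e\ot\id,\qquad h_0=\id,\qquad h_1=(\e\ot\id)\Delta,
\end{equation}
and relations
\begin{equation}\label{rel}
(\e\ot\e)\Delta=\e,\qquad \e\mu_s=\e\ot\e,\qquad \e h_s=\e.
\end{equation}
\end{definition}

\begin{lemma}\label{discard}
Every $f\in\St(n,m)$ satisfies $\e^{\ot m}f=\e^{\ot n}$. In particular, $\St(n,0)$ is a point.
\end{lemma}

\begin{proof}
The identity holds for $\e$, identities and permutations, and for the other generators it is \eqref{rel}. It is preserved by both compositions.
\end{proof}

Since every generator has an input, $\St(0,m)$ is empty for $m>0$. The next lemma covers all biarities with an input.

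\begin{lemma}\label{contract}
For $n>0$ and $m\geq0$ the space $\St(n,m)$ is contractible.
\end{lemma}

\begin{proof}
Fix $c\in\St(1,m)$, for instance $\e$, $\id$ or an iterated coproduct. Let $M_s\in\St(2m,m)$ consist of $m$ copies of $\mu_s$, the $j$-th applied to inputs $j$ and $m+j$. By \eqref{attach}, $M_0=\id_m\ot\e^{\ot m}$ and $M_1=\e^{\ot m}\ot\id_m$. For $f\in\St(n,m)$ put
\[
H_s(f)=M_s\,(c\ot f)\,(\Delta\ot\id_{n-1}),
\]
which is continuous in $(s,f)$. Read from top to bottom, it is the graph
\begin{center}
\fbox{\begin{tikzpicture}[scale=.55]
\draw[dashed] (0,0) rectangle (2,1); \node at (1,.5){$c$};
\draw[dashed] (3,0) rectangle (5,1); \node at (4,.5){$f$};
\draw (2.2,2.5)--(2.2,2)--(1,1); \draw (2.2,2)--(3.3,1);
\draw (4.7,2.5)--(4.7,1);
\node at (1.6,2.1){$\scriptstyle\Delta$};
\node at (2.2,2.9){$\scriptstyle 1$}; \node at (3.5,2.9){$\dots$};
\node at (4.7,2.9){$\scriptstyle n$};
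\draw (.3,0)--(1.2,-1.5)--(1.2,-2.1); \draw (3.3,0)--(1.2,-1.5);
\draw[white,line width=4pt] (2.12,-.3)--(3.38,-1.2);
\draw (1.7,0)--(3.8,-1.5)--(3.8,-2.1); \draw (4.7,0)--(3.8,-1.5);
\node at (.6,-1.6){$\scriptstyle\mu_s$}; \node at (4.45,-1.6){$\scriptstyle\mu_s$};
\node at (1.2,-2.5){$\scriptstyle 1$}; \node at (2.5,-2.5){$\dots$};
\node at (3.8,-2.5){$\scriptstyle m$};
\end{tikzpicture}}
\end{center}
Lemma~\ref{discard}, applied to $f$ and to $c$ respectively, gives
\begin{align*}
H_0(f)&=(c\ot\e^{\ot n})(\Delta\ot\id_{n-1}),\\
H_1(f)&=(\e\ot f)(\Delta\ot\id_{n-1})=f\,(h_1\ot\id_{n-1}).
\end{align*}
So $H_0$ is constant, and $H_1$ is homotopic to the identity through $f\mapsto f\,(h_s\ot\id_{n-1})$.
\end{proof}

\begin{lemma}\label{free}
The action of $\Sigma_m$ on $\St(1,m)$ is free.
\end{lemma}

\begin{proof}
Let $\W(n,m)$ be the set of $n$-tuples of words, possibly empty, that together contain each of the letters $a_1,\dots,a_m$ exactly once. This is a prop in sets: $gf$ substitutes the $j$-th word of $g$ for $a_j$ in $f$, and $\ot$ juxtaposes tuples, shifting the letters of the second. Assign
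\[
\e\mapsto(\varnothing),\qquad \Delta\mapsto(a_1a_2),\qquad h_s\mapsto(a_1),\qquad
\mu_s\mapsto\begin{cases}(a_1,\varnothing)& s<1,\\ (\varnothing,a_1)& s=1.\end{cases}
\]
Equations \eqref{attach} hold by inspection, and \eqref{rel} holds because $\W(n,0)$ is a point. We obtain a morphism of props in sets, hence an equivariant function $\St(1,m)\to\W(1,m)$. The target is the set of orderings of $m$ letters, on which $\Sigma_m$ acts freely. Therefore it acts freely on the source.
\end{proof}

\begin{theorem}\label{main}
$\St$ is an $E_\infty$-prop.
\end{theorem}

\begin{proof}
The three required properties are Lemmas \ref{discard}, \ref{contract} and \ref{free} with $n=1$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{contract} explains the choice of generators. Let $\Pc$ be any topological prop in which each $\Pc(n,0)$ is a point, $\Pc(1,2)$ is nonempty, and $\Pc(1,1)$ and $\Pc(2,1)$ are path connected. Then $\Pc$ contains elements satisfying \eqref{attach}, and Lemma~\ref{discard} is automatic. Hence $\Pc(n,m)$ is contractible for all $n>0$.
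\end{remark}

\section{The coalgebra structure on simplicial sets}\label{s:simplicial}

We now let $\St$ act on the interval, then on simplices, and finally pass to realizations. The structure obtained is that of \cite[\S4]{MM21}.

\begin{definition}
A map between posets with least and greatest elements is \textbf{admissible} if it preserves the order and these two elements. Let $\langle d\rangle=\{0<\dots<d+1\}$. The \textbf{standard simplex} $\simplex^d$ is the space of admissible maps $x\colon\langle d\rangle\to\I$, that is, of sequences
\[
0=x_0\leq x_1\leq\dots\leq x_{d+1}=1.
\]
Its cells are its open faces. A coface repeats a coordinate and a codegeneracy omits one of $x_1,\dots,x_d$, so both are precompositions with admissible maps.
\end{definition}

Giving $\I^n$ the product order identifies $(\simplex^d)^n$ with the space of admissible maps $\langle d\rangle\to\I^n$.

\begin{definition}
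Let $\e$ act on $\I$ as the map to a point, and put\footnote{The join is written with $s$ and $1-s$ exchanged in \cite[\S4]{MM21}. We use the parametrization that matches \eqref{attach}.}
\begin{gather*}
\Delta(t)=\big(\max(2t-1,0),\ \min(2t,1)\big),\\
\mu_s(t,u)=(1-s)t+su,\qquad h_s(t)=\min\Big(\frac{2t}{2-s},\,1\Big).
\end{gather*}
\end{definition}

These maps satisfy \eqref{attach} by inspection, and \eqref{rel} because $\I^0$ is a point. They are admissible. So $\I$ is an $\St$-bialgebra in which every $f\in\St(n,m)$ acts by an admissible map $f\colon\I^n\to\I^m$.

\begin{lemma}\label{simplices}
Postcomposition, $(f,x)\mapsto f\circ x$, is a cellular $\St$-bialgebra structure on $\simplex^d$, natural with respect to cofaces and codegeneracies.
\end{lemma}

\begin{proof}
The bialgebra axioms are inherited from $\I$, and naturality holds because postcomposition commutes with precomposition.

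For cellularity, write $\dim x$ for the dimension of the cell containing $x$, which is additive on tuples. For $x\in\simplex^d$ it is the number of distinct values of $x$ in $(0,1)$. Under $\e$, $\Delta$ or $h_s$, each such value produces at most one value in $(0,1)$, while $0$ and $1$ produce none. So these operations do not raise dimension, and neither do permutations or the projections $\mu_0,\mu_1$. Next, $\dim x+1$ is the number of jumps $x_i<x_{i+1}$, and $\mu_s(x,y)$ jumps only where $x$ or $y$ does. Hence
\[
\dim\mu_s(x,y)\leq\dim x+\dim y+1.
\]
A point of the $k$-skeleton of $\St$ therefore raises dimension by at most $k$.
\end{proof}

The \textbf{realization} $|\Gamma|$ of a simplicial set $\Gamma$ is the quotient of $\coprod_d\Gamma_d\times\simplex^d$ by $(\theta^*\gamma,x)\sim(\gamma,\theta x)$, for all composites $\theta$ of cofaces and codegeneracies. We write $[\gamma,x]$ for the class of $(\gamma,x)$.

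\begin{theorem}
For $f\in\St(1,m)$ let $f_1,\dots,f_m\colon\I\to\I$ be the components of its action on $\I$. The formula
\[
f\cdot[\gamma,x]=\big([\gamma,f_1\circ x],\dots,[\gamma,f_m\circ x]\big)
\]
defines a cellular $U(\St)$-coalgebra structure on $|\Gamma|$, natural in $\Gamma$.
\end{theorem}

\begin{proof}
For fixed $\gamma\in\Gamma_d$ the formula is the composite of cellular maps
\[
\St(1,m)\times\simplex^d\longrightarrow(\simplex^d)^m\longrightarrow|\Gamma|^m.
\]
These composites are compatible with $\sim$ by the naturality in Lemma~\ref{simplices}. They glue to a continuous map because $\St(1,m)\times-$ preserves colimits. This map is cellular because each $d$-cell of $|\Gamma|$ is the image of the interior of a $d$-simplex. The formula leaves $\gamma$ unchanged, so it commutes with simplicial maps, and the coalgebra axioms reduce to those for $\simplex^d$.
\end{proof}

\begin{remark}
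The straight-line homotopy from $\Delta\colon\I\to\I^2$ to the diagonal consists of admissible maps. By the same formula, $\Delta$ acts on $|\Gamma|$ as a natural cellular approximation to the diagonal.
\end{remark}

\section{The prop $\Sc$}

We finish with the strictly counital variant of $\St$.

\begin{definition}[{\cite[\S5.1]{MM21}}]
The prop $\Sc$ is the quotient of $\St$ by
\[
h_s=\id,\qquad (\e\ot\id)\Delta=\id=(\id\ot\e)\Delta.
\]
\end{definition}

\begin{corollary}
$\Sc$ is an $E_\infty$-prop, and $\Sc(n,m)$ is contractible for all $n>0$.
\end{corollary}

\begin{proof}
The proofs of Lemmas \ref{discard} and \ref{contract} apply verbatim to any quotient prop of $\St$. The new equations hold in $\W$, so the proof of Lemma~\ref{free} applies to $\Sc$ as well.
\end{proof}

\begin{remark}
Unlike contractibility, freeness can be lost in a quotient. For the comparison with arc surfaces, \cite[\S5.1]{MM21} introduces a further quotient $\MS$ by relations that depend on edge weights. If these are read as equations in a prop, the commutativity and Leibniz relations include $\mu_{1/2}\tau=\mu_{1/2}$ and $\Delta\mu_{1/2}=\id_2$, where $\tau$ is the transposition. Then $\tau=\Delta\mu_{1/2}\tau=\id_2$. For this reason we make no $E_\infty$ claim for $\MS$.
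\end{remark}

\end{document}
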